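# Expected hitting times at all distances on finite Harnack graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saloff-Coste and Wang estimated the expected hitting time $H(x,y)$ on a finite Harnack graph when $d(x,y)$ is comparable to the diameter $D$. Under the same hypotheses we treat all pairs of vertices, without gradient estimates. We determine $H(x,y)$ up to constants whenever the volume growth is at least critical. For an arbitrary Harnack graph we give an explicit formula, in terms of paths and volumes, which is correct up to a factor $\exp\big(C(1+\log (D/d(x,y)))^{1-\varepsilon}\big)$. We then show that an error of this form is unavoidable for any formula depending only on the graph and its stationary measure.

## 1. Introduction

Let $\Gamma=(\mathbb V,E)$ be a finite connected graph with distance $d$ and diameter $D$. Let $K$ be a Markov kernel, reversible for a probability measure $\pi$, such that for $u\ne v$ we have $K(u,v)>0$ exactly when $u\sim v$. Write $\tau_A$ for the hitting time of $A$, $T_A$ for the exit time from $A$, and $H(x,y)=\mathbb E_x\tau_y$. Balls are closed, and $V(z,r)=\pi(B(z,r))$. Put $\Delta=I-K$ and
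$$\mathcal E(f,g)=\sum_{\{u,v\}\in E}(f(u)-f(v))(g(u)-g(v))\pi(u)K(u,v)=\sum_u\pi(u)f(u)\Delta g(u).$$
Let $\mathcal E(f)=\mathcal E(f,f)$, and let $\mathcal E_B$ be the sum restricted to edges inside $B$.

We make the assumptions of [SW], for some $\theta\ge2$.

- **(E)** $K(u,v)\ge p_0$ whenever $u\sim v$.
- **(VD)** $V(z,2r)\le C_DV(z,r)$ for all $z$ and $r>0$.
- **(PI)** $\sum_B|f-f_B|^2\pi\le C_Pr^\theta\mathcal E_B(f)$ for every ball $B$ of radius $r$, where $f_B$ is the $\pi$-average over $B$.
- **(CS)** The Barlow–Bass cutoff condition with exponent $\theta$ [SW, Definition 2.8]. It is automatic for $\theta=2$, and we use it only through the consequences listed in Section 2.

Constants $c,C$, and those implicit in $\asymp$, depend only on $\theta$ and the constants in these assumptions. For integers $r\ge1$ define
$$F_y(r)=\sum_{j=1}^r\frac{j^{\theta-1}}{V(y,j)}\asymp\sum_{0\le n\le 2r^\theta}\frac1{V(y,n^{1/\theta})},\qquad \rho_y(r)=\frac{r^\theta}{V(y,r)}.$$

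### Previous results

The main theorem of Saloff-Coste and Wang [SW, Theorem 1.1] is
$$H(x,y)\asymp_{c_0}F_y(D)\qquad\text{if } d(x,y)\ge c_0D. \tag{1}$$
They also treat shorter distances under the supercritical growth condition $V(y,r)\ge c\,\pi(y)r^{\theta+\eta}$ [SW, §6.4]. They remark that, by heat kernel methods, the most sensitive short-distance cases would require gradient estimates. To my knowledge these are the best estimates of $H$ in this generality.

For simple random walk on $(\mathbb Z/N\mathbb Z)^d$, all distances are covered by [LP, Proposition 10.21]. Resistance and capacity estimates in terms of volumes are well developed [GT, BCK, BBL], but resistance determines only $H(x,y)+H(y,x)$. On parabolic Harnack manifolds with relatively connected annuli, Grigor'yan and Saloff-Coste [GS] showed that the analogue of $F_y$ describes the harmonic profile outside a compact set. Jaschek and Murugan [JM] derive connectivity of annuli from fast volume growth. A general Harnack graph has neither property.

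### New results

Let $\mathcal C_{xy}$ be the component of $x$ in $\Gamma\setminus\{y\}$.

**Theorem 1.** Let $x\ne y$ and $r=d(x,y)$.

(a) $H(x,y)\asymp F_y(r)\,\mathbb P_\pi(\tau_{B(x,r/4)}<\tau_y)$. In particular,
$$c\,V(y,r)F_y(r)\le H(x,y)\le C\,\pi(\mathcal C_{xy})F_y(r).$$

(b) $\max\{H(x',y):d(x',y)=r\}\asymp F_y(r)$.

(c) $H(x,y)\ge cF_y(r)-C\rho_y(r)$.

Part (a) contains (1), because $V(y,r)\asymp1$ and $F_y(r)\asymp F_y(D)$ when $r\asymp D$.

**Corollary 2.** There is a constant $C_*$ such that the following hold for $x\neq y$ and $r=d(x,y)$.

(i) If $F_y(r)\ge C_*\rho_y(r)$, then $H(x,y)\asymp F_y(r)$.

(ii) If any two vertices at distance $r$ from $y$ can be joined within $\{r/A\le d(\cdot,y)\le Ar\}$, then $H(x,y)\asymp_AF_y(r)$.

(iii) If $V(y,R)\ge A^{-1}(R/R')^\theta V(y,R')$ for all $1\le R'\le R\le D$, then $H(x,y)\asymp_A\pi(\mathcal C_{xy})F_y(r)$ for every $x\ne y$.

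For example, suppose $|\mathbb V|\,V(z,r)\asymp r^\alpha$ for all $z$ and $1\le r\le D$. In the critical case $\alpha=\theta$ we obtain
$$H(x,y)\asymp|\mathcal C_{xy}|\log(1+d(x,y))\qquad\text{for all }x\ne y.$$
For $\alpha>\theta$ we obtain $H(x,y)\asymp|\mathcal C_{xy}|$. A leaf $x$ attached to $y$ shows that $|\mathcal C_{xy}|$ cannot be replaced by $|\mathbb V|$.

In general, the way annuli around $y$ are connected matters. Define
$$\Phi(x,y)=F_y(d(x,y))\ \max_\gamma\ V(y,r_k)\prod_{i=1}^k\min\Big\{1,\frac{F_y(r_i)}{F_y(r_{i-1})}\Big\}.$$
The maximum is over all paths $\gamma=(\gamma_0,\dots,\gamma_k)$, $k\ge0$, that start at $x$ and avoid $y$, and $r_i=d(\gamma_i,y)$. A path is rewarded for ending far from $y$, and pays for each step towards $y$.

For simple random walk on $\{0,\dots,N\}$ and $x<y$, this gives $\Phi\asymp y(y-x)$. The exact value is $H=y^2-x^2$.

**Theorem 3 (all pairs, all Harnack graphs).** There are $\varepsilon>0$ and $C$, depending only on $\theta$ and the constants in the assumptions, such that for all $x\ne y$,
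$$\Big|\log\frac{H(x,y)}{\Phi(x,y)}\Big|\le C\Big(1+\log\frac D{d(x,y)}\Big)^{1-\varepsilon}.$$

The error factor is bounded in the regime of (1), and it grows more slowly than every power of $D/d(x,y)$. It cannot be removed.

**Theorem 4 (optimality).** Fix an integer $k\ge1$. There are graphs with $D\to\infty$, each with vertices $x,y$ and two lazy symmetric kernels $K,K'$, with the following properties. Both kernels satisfy the assumptions with $\theta=2$ and constants depending only on $k$. Off the diagonal, $K\le K'\le5K$. Finally,
$$\frac{H_K(x,y)}{H_{K'}(x,y)}\ge\exp\big(c_k(\log D)^{1-1/(k+1)}\big).$$

The two chains have the same graph and the same uniform stationary measure. So **no** function of $(\Gamma,\pi,x,y)$ estimates $H$ up to constants on Harnack graphs. Nor can any such function satisfy Theorem 3 with an absolute $\varepsilon>0$. We do not optimize the dependence of $\varepsilon$ on the constants in the assumptions.

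Sections 2 and 3 use classical potential theory, including Maz'ya's truncation method, and Corollary 2(ii) is a finite analogue of the estimate in [GS]. The main new arguments are in Sections 4–6. That bounded changes of conductances can change harmonic measure, and hence hitting times, was exploited by Ding and Peres [DP] for mixing times. Theorem 4 produces this effect on graphs of linear volume growth.

## 2. Potential theory around the target

The assumptions imply the parabolic Harnack inequality and two-sided sub-Gaussian heat kernel bounds [BB]. See [DHS, Theorems 5.4 and 5.5] for a formulation that includes finite graphs. We use three standard consequences, for $r\ge1$.

- **(EHI)** If $u\ge0$ and $\Delta u=0$ on $B(z,2r)$, then $\max_{B(z,r)}u\le C\min_{B(z,r)}u$.
- **(Cap)** There is a function $\sigma$, equal to $1$ on $B(z,r)$ and to $0$ off $B(z,2r)$, with $\mathcal E(\sigma)\le CV(z,r)/r^\theta$.
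- **(Exit)** If some vertex is at distance at least $2r$ from $z$, then $\mathbb E_zT_{B(z,r)}\ge cr^\theta$ and $\max_v\mathbb E_vT_{B(z,r)}\le Cr^\theta$.

Here (EHI) is the time-independent case of the parabolic inequality, and (Cap) is (CS) applied to a constant function. The lower bound in (Exit) follows from [SW, Lemmas 4.1 and 4.2]. For the upper bound, take a ball of radius $r/2$ centred at distance $\lceil2r\rceil$ from $z$. By the heat kernel lower bound, a walk started in $B(z,r)$ visits this ball within $Cr^\theta$ steps with probability at least $c$.

Fix $y$ and drop it from the notation. Write
$$|z|=d(z,y),\qquad V(r)=V(y,r),\qquad h=H(\cdot,y),\qquad B_x=B(x,|x|/4).$$
All spheres are centred at $y$. We have $h(y)=0$ and $\Delta h=1$ off $y$. From the definitions and (VD),
$$\rho(r)\le\theta F(r),\qquad F(2r)\le CF(r),\qquad F(r)\asymp\sum_{1\le 2^j\le r}\rho(2^j)\asymp\sum_{1\le 4^j\le r}\rho(4^j). \tag{2}$$

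**Lemma 5.** Let $x\ne y$. If $u\ge0$ and $\Delta u$ equals a constant $a\ge0$ on $B(x,|x|/2)$, then $u\asymp u(x)$ on $B_x$.

*Proof.* If $|x|<4$, then $B_x=\{x\}$. Otherwise let $T=T_{B(x,|x|/2)}$ and write $u(z)=\mathbb E_zu(X_T)+a\,\mathbb E_zT$. Apply (EHI) to the first term. By (Exit), $\mathbb E_zT\asymp|x|^\theta$ on $B_x$. ∎

This applies to $h$. Also, by (E),
$$h(u)\ge p_0h(v)\qquad\text{for adjacent }u,v\ne y. \tag{3}$$

**Lemma 6.** Let $u\ge0$ with $u(y)=0$, and put $J=\sum_{z\ne y}\pi(z)(\Delta u(z))_+$.

(i) If $A,A'\subset B(y,R)$ both have measure at least $\eta V(R)$, then $\min_{A'}u-\max_Au\le C\eta^{-1}J\rho(R)$.

(ii) For $x\ne y$, $\min_{B_x}u\le CJF(|x|)$.

*Proof.* (i) We may assume $a=\max_Au<b=\min_{A'}u$. Let $v=(\min(u,b)-a)_+$. Then $v(y)=0$, and comparison on each edge gives
$$\mathcal E(v)\le\mathcal E(v,u)\le(b-a)J.$$
Since $v=0$ on $A$ and $v=b-a$ on $A'$, (PI) gives $\eta V(R)(b-a)^2/4\le C_PR^\theta(b-a)J$.

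(ii) For $j\ge-1$ let $m_j$ be a $\pi$-median of $u$ on $B(y,2^j)$, so $m_{-1}=0$. Apply (i) to $\{u\le m_{j-1}\}\cap B(y,2^{j-1})$ and $\{u\ge m_j\}\cap B(y,2^j)$. This gives $m_j-m_{j-1}\le CJ\rho(2^j)$. For the least $j$ with $2^j\ge2|x|$, (i) also gives $\min_{B_x}u-m_j\le CJ\rho(2^j)$. Sum these inequalities and use (2). ∎

For nonempty $A\subset\mathbb V\setminus\{y\}$, let $\psi_A(z)=\mathbb P_z(\tau_A<\tau_y)$. On $A$ define the equilibrium measure $e_A=\pi\Delta\psi_A\ge0$, and put $\operatorname{cap}A=\sum_Ae_A$. By the Dirichlet principle, $\operatorname{cap}A$ is the least energy of a function equal to $0$ at $y$ and to $1$ on $A$.

If $u(y)=0$, then $\mathcal E(u,\psi_A)=\sum_Ae_Au$. The symmetry of $\mathcal E$ therefore gives
$$\sum_Ae_Ah=\sum_z\pi(z)\psi_A(z),\qquad\quad \sum_Se_S\psi_A=\sum_Ae_A\psi_S. \tag{4}$$
Since $h$ is nonnegative and superharmonic off $y$, we also have
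$$h\ge(\min_Ah)\,\psi_A. \tag{5}$$

**Lemma 7.** Let $x\ne y$, and let $R\ge1$ be an integer.

(i) If $A\subset\{|z|\ge R\}$, then $\operatorname{cap}A\le C/F(R)$.

(ii) $\operatorname{cap}B_x\asymp1/F(|x|)$.

(iii) $\mathbb P_x(\tau_{\{|z|\ge R\}}<\tau_y)\le CF(|x|)/F(R)$.

(iv) If $x\in U\subset B(y,R)\setminus\{y\}$, then $\mathbb E_xT_U\le CF(|x|)V(R)$.

*Proof.* (i) For $R\le2$ use the test function $1-\mathbf 1_{\{y\}}$, whose energy is at most $\pi(y)\le1/F(1)$.

For $R\ge3$, take the functions $\sigma_j$ from (Cap) for the balls $B(y,4^j)$ with $j\ge0$ and $2\cdot4^j<R$. They vary on disjoint sets of edges. With $Z=\sum_j\rho(4^j)\asymp F(R)$, the test function $Z^{-1}\sum_j\rho(4^j)(1-\sigma_j)$ has energy at most $C/Z$.

(ii) The upper bound follows from (i). For the lower bound apply Lemma 6(ii) to $\psi_{B_x}$, for which $J=\operatorname{cap}B_x$.

(iii) By (2) we may assume that $R>2|x|$ and that $A=\{|z|\ge R\}$ is nonempty. Apply Lemmas 5 and 6(ii) to $\psi_A$, and use (i).

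(iv) Enlarge $U$ to $B(y,2R)\setminus\{y\}$. The function $u(z)=\mathbb E_zT_U$ has $\Delta u=1$ on $U$ and $\Delta u\le0$ elsewhere. Apply Lemmas 5 and 6(ii), with $J\le V(2R)$. ∎

## 3. Proofs of Theorem 1 and Corollary 2

*Theorem 1(a).* Take $A=B_x$ in the first identity of (4). By Lemmas 5 and 7(ii), the left side is comparable to $h(x)/F(r)$. The right side is $\mathbb P_\pi(\tau_{B_x}<\tau_y)$, which lies between $\pi(B_x)\ge cV(r)$ and $\pi(\mathcal C_{xy})$.

*Theorem 1(b).* Part (a) gives the upper bound, and also the lower bound when $V(r)\ge1/2$. Otherwise $A=\{|z|\ge r\}$ has measure at least $1/2$. The measure $e_A$ is supported on the sphere of radius $r$. So (4) and Lemma 7(i) give $\max_{|z|=r}h(z)\ge1/(2\operatorname{cap}A)\ge cF(r)$.

*Theorem 1(c).* Let $x'$ attain the maximum in (b). Apply Lemma 6(i) to $h$, with $J\le1$, $A=B_x$, $A'=B_{x'}$ and $R=2r$. By Lemma 5, this gives $cF(r)-Ch(x)\le C\rho(r)$. ∎

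Corollary 2(i) follows from (a) and (c). Part (ii) is proved after Lemma 8.

In (iii) only the lower bound needs proof. The hypothesis gives $F(R)\ge A^{-1}\rho(R)\sum_{j\le R}1/j$ for $R\le D$. So (i) applies at all distances at least some integer $r_0=r_0(A)$. Suppose $r<r_0$.

- If $\mathcal C_{xy}$ meets the sphere of radius $r_0$, join $x$ to that sphere by a simple path in $B(y,r_0)\setminus\{y\}$. Degrees are at most $1/p_0$, so this path has bounded length, and (3) gives $h(x)\ge c_AF(r_0)$.
- Otherwise $\pi(\mathcal C_{xy})\le V(r_0)\le C_AV(r)$, and Theorem 1(a) applies. ∎

## 4. Geometry of the punctured graph

In this section and the next, all paths avoid $y$. For $z\ne y$ put
$$t(z)=\log F(|z|),\qquad f(z)=\log h(z).$$
We call $t(z)$ the *height* of $z$. Let $w(1)=1$ and $w(r)=\log(F(r)/F(r-1))$ for $r\ge2$. By (2),
$$w(r)\asymp\frac{\rho(r)}{rF(r)}\le\frac\theta r. \tag{6}$$

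Give each edge $\{u,v\}$ of $\Gamma\setminus\{y\}$ the length $w(\max(|u|,|v|))$. Let $\kappa$ be the resulting path metric, with value $\infty$ between different components. It is a variant of the quasihyperbolic metric.

A *ray* is a path along which $|z|$ decreases by one at each step, ending at distance $1$ from $y$. Every vertex starts a ray. We always have $|t(u)-t(v)|\le\kappa(u,v)$, with equality for vertices on a common ray.

**Lemma 8.** There are constants $W\in\{2,3,\dots\}$ and $\Lambda\ge3+\sup w$ with the following properties.

(i) A subset of a sphere with pairwise $\kappa$-distances greater than $1$ has at most $W$ elements.

(ii) Suppose the heights along a path lie in an interval of length $\ell$. Then the path has a subsequence $z_0,\dots,z_q$ with the same endpoints, $q\le W(1+\ell)$, and $\kappa(z_{i-1},z_i)\le\Lambda$. In particular, its endpoints are within $\kappa$-distance $C(1+\ell)$.

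(iii) $|f(u)-f(v)|\le C(1+\kappa(u,v))$.

*Proof.* (i) By (6), there is $\eta\in(0,1/4)$ such that $|u|=|v|=r$ and $d(u,v)\le\eta r$ imply $\kappa(u,v)\le1$. By (VD), an $\eta r$-separated subset of $B(y,r)$ has bounded size.

(ii) Let $z_0$ be the initial vertex. Given $z_i$, if the final vertex is within $\kappa$-distance $3$ of $z_i$, take it as $z_{i+1}$ and stop. Otherwise let $z_{i+1}$ be the successor of the last vertex of the path within distance $3$ of $z_i$. Each step has length at most $\Lambda$, and $z_0,\dots,z_{q-1}$ are pairwise more than $3$ apart.

Consider those of these points whose heights lie in a given half-open unit interval. Move them down rays to the lowest of their spheres. Each moves less than $1$, so by (i) there are at most $W$ of them. Hence $q\le W(1+\ell)$.

(iii) A shortest path can be cut into at most $1+\kappa(u,v)$ pieces of length at most $\Lambda$. It suffices to show that $f$ changes by $O(1)$ across one piece.

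Call $z$ *good* if $F(|z|)\ge C_*\rho(|z|)$. At good vertices $f=t+O(1)$, by Corollary 2(i). So $f$ changes by $O(1)$ between the first and last good vertices of the piece.

Consider the segment up to the first good vertex, or the whole piece if there is none. By (6), each of its steps, from a vertex $z$, has length at least $c/|z|$. So the sum of $1/|z|$ over these steps is bounded. Going from a vertex $z$ to the complement of $B_z$ contributes at least $1/5$ to this sum. The segment therefore splits into boundedly many portions, each staying in the ball $B_z$ of its initial vertex until its last step. Lemma 5 and (3) bound the change of $f$ on each portion. The segment after the last good vertex is treated in reverse. ∎

*Proof of Corollary 2(ii).* By (2), heights in the annulus vary by at most $C_A$. Lemma 8(ii) and (iii) show that the values of $h$ on the sphere are comparable. Apply Theorem 1(b). ∎

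The next lemma replaces a long path by a sublinear number of pieces of rays. Define
$$\beta(u,v)=\min_{\text{rays }M}\big(\kappa(u,M)+\kappa(v,M)\big)\le\kappa(u,v).$$

**Lemma 9 (straightening).** Let $\lambda\ge1$, and let $z_0,\dots,z_q$ satisfy $\kappa(z_{i-1},z_i)\le\lambda$. There is a subsequence $u_0=z_0,\dots,u_m=z_q$ such that
$$\sum_{j=1}^m\Big(1+\frac{\beta(u_{j-1},u_j)}\lambda\Big)\le Cq^{1-1/W}.$$

*Proof.* Call such a sequence a *string*. Its *cost* is the minimum of the left side over subsequences. Cost is subadditive under concatenation, and a single step costs at most $2$. The *range* of a string is the set of spheres from its lowest vertex to its highest.

Say that a string with $p$ steps has *depth $k$* if there are rays $M_1,\dots,M_k$ such that:

- they meet every sphere of the range, in points pairwise more than $1$ apart;
- each of them is at distance more than $\lambda p+1$ from every vertex of the string.

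Every string has depth $0$. Let $c_k(q)$ be the largest cost of a string of depth $k$ with at most $q$ steps, or $0$ if there is none.

Take a string of depth $k$ with $p\le q$ steps, and a ray $M$ starting at one of its highest vertices. The points of $M$ in the range are within $\lambda p$ of that vertex, so they are more than $1$ from every $M_i$. Lemma 8(i) gives $k+1\le W$. Thus no string has depth $W$.

For an integer $q'\ge0$, let $z_i$ and $z_j$ be the first and last vertices of the string within distance $\lambda q'+1$ of $M$. The substring from $z_i$ to $z_j$ costs at most $2q'+3$, by keeping only its endpoints. Any substring with at most $q'$ steps lying strictly before $z_i$, or strictly after $z_j$, has depth $k+1$: add $M$ to the list of rays.

If $k=W-1$, take $q'=0$. There can be no vertices before $z_i$ or after $z_j$, so $c_{W-1}(q)\le3$.

If $k<W-1$ and $1\le q'\le q$, cut the two outer portions into substrings of at most $q'$ steps. Including the two connecting steps, we get
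$$c_k(q)\le2q'+7+(q/q'+2)\,c_{k+1}(q').$$
Suppose $c_{k+1}(q')\le C(q')^{1-1/a}$ for all $q'\ge1$. Choosing $q'=\lceil q^{a/(a+1)}\rceil$ gives $c_k(q)\le C'q^{1-1/(a+1)}$. Starting from $a=1$ and inducting downwards on $k$ yields $c_0(q)\le Cq^{1-1/W}$. ∎

We now control $f$ along a ray. The first estimate loses only an additive constant, however far apart the two points are.

**Lemma 10.** There is a constant $C_1\ge1$ with the following property. Let $a,b$ lie on a ray, with $\ell=t(a)-t(b)\ge0$, and put
$$S=\{z:\ |z|=|b|,\ \kappa(z,b)\le C_1(1+\ell)\}.$$
Then
$$\min_Sf-C\le f(a)\le\max_Sf+\ell+C.$$

*Proof.* By Lemma 7(iii), with probability at least $1/2$ the walk from $a$ hits $y$ without exceeding height $t(a)+C$. On this event, consider its first point on the sphere of $b$. Following the walk backwards and then the ray joins this point to $b$, through heights in $[t(b),t(a)+C]$. By Lemma 8(ii), the point belongs to $S$ if $C_1$ is large enough. Thus $\psi_S(a)\ge1/2$, and (5) gives the first inequality.

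If $|a|\le2|b|$, then $\ell\le C$, and the second inequality follows from Lemma 8(iii) because $b\in S$.

Otherwise $\psi_S$ is harmonic on $B(a,|a|/2)$. Put $A=B_a$. Lemma 5 gives $\psi_S\ge c$ on $A$, and together with (5) it gives $h\ge c\,h(a)\psi_A$. By (4),
$$\operatorname{cap}(S)\max_Sh\ \ge\ c\,h(a)\sum_Se_S\psi_A\ =\ c\,h(a)\sum_Ae_A\psi_S\ \ge\ c'h(a)\operatorname{cap}A.$$
By Lemma 7(i) and (ii), $\operatorname{cap}S/\operatorname{cap}A\le Ce^\ell$. ∎

**Lemma 11.** Let $\delta=1/(2W+1)$. If $a,b$ lie on a ray and $\ell=t(a)-t(b)\ge0$, then
$$-C(1+\ell)^{1-\delta}\le f(a)-f(b)\le\ell+C(1+\ell)^{1-\delta}.$$

*Proof.* Put $P=2C_1(1+\Lambda)(1+\ell)^\delta$. There is $j\in\{0,2,\dots,2W\}$ such that no $z$ on the sphere of $b$ satisfies
$$P^j<\kappa(b,z)\le P^{j+1}.$$
Otherwise, choosing one such $z$ for each $j$ would give $W+1$ points contradicting Lemma 8(i).

Let $b'$ be the highest vertex of the ray between $b$ and $a$ with $C_1(1+t(b')-t(b))\le P^{j+1}$. For the pair $b',b$, the set $S$ of Lemma 10 lies within distance $P^j$ of $b$. So Lemmas 10 and 8(iii) give
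$$-CP^j\le f(b')-f(b)\le t(b')-t(b)+CP^j.$$
If $b'\ne a$, maximality gives
$$t(b')-t(b)\ge P^{j+1}/C_1-1-\Lambda\ge P^{j+1}/(2C_1).$$

Repeat from $b'$, with a new $j$, until $a$ is reached. In each step except the last, the error is at most $C/P$ times the height gained. In the last step it is at most $CP^{2W}$. The total error is at most $C(\ell/P+P^{2W})\le C'(1+\ell)^{1-\delta}$. ∎

Given $u,v$ in the same component, move them to the nearest points of a ray attaining $\beta(u,v)$. The heights of these two points differ by at most $2\kappa(u,v)$. Lemmas 8(iii) and 11 then give
$$f(v)-f(u)\le(t(v)-t(u))_++C\beta(u,v)+C(1+\kappa(u,v))^{1-\delta}. \tag{7}$$

## 5. Proof of Theorem 3

Put $s(z)=\log\big(F(|z|)V(|z|)\big)\le t(z)$ and $\varphi=\log\Phi(\cdot,y)$. For a path $\gamma$, let $\operatorname{asc}\gamma$ and $\operatorname{desc}\gamma$ be the total increase and total decrease of $t$ along it. For a path from $u$ to $z$ their difference is $t(z)-t(u)$. So the definition of $\Phi$ reads
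$$\varphi(u)=\max_{z,\ \gamma:u\to z}\big(s(z)-\operatorname{asc}\gamma\big).$$

In particular $\varphi\ge s$. By concatenation, $\varphi(v)-\varphi(u)\le\operatorname{asc}\gamma$ for every path $\gamma$ from $u$ to $v$. Hence $\varphi$ is $1$-Lipschitz for $\kappa$. Routing the path through a ray attaining $\beta(u,v)$ gives
$$\varphi(v)-\varphi(u)\le(t(v)-t(u))_++2\beta(u,v). \tag{8}$$

Fix $x$ and put $n=1+\log(D/|x|)$. Theorem 1(a), (VD) and (2) give
$$s-C\le f\le t+C,\qquad s(x)\ge t(x)-Cn,\qquad\max t\le t(x)+Cn. \tag{9}$$
We prove $|f(x)-\varphi(x)|\le Cn^{1-\varepsilon}$ with $\varepsilon=\delta/W$.

### Lower bound

Let $\gamma:x\to z$ attain $\varphi(x)$. Since $t(z)-\operatorname{asc}\gamma\ge\varphi(x)\ge s(x)$, (9) gives
$$\operatorname{asc}\gamma\le t(z)-s(x)\le Cn,\qquad\operatorname{desc}\gamma\le t(x)-s(x)\le Cn.$$
So the heights along $\gamma$ lie in an interval of length $Cn$. Lemma 8(ii), followed by Lemma 9, gives a subsequence $u_0=x,\dots,u_m=z$ of $\gamma$ with
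$$m+\sum_j\beta(u_{j-1},u_j)\le Cn^{1-1/W},\qquad\sum_j\kappa(u_{j-1},u_j)\le Cn.$$
Passing to a subsequence does not increase the total ascent. Summing (7) and using concavity,
$$f(z)-f(x)\le\operatorname{asc}\gamma+Cn^{1-1/W}+Cm^\delta n^{1-\delta}\le\operatorname{asc}\gamma+Cn^{1-\varepsilon}.$$
Since $f(z)\ge s(z)-C$, we obtain $f(x)\ge\varphi(x)-Cn^{1-\varepsilon}$.

### Upper bound

**Claim.** There is $C_2\ge1$ such that, for every $p\ne y$ and $L\ge1$, at least one of the following holds.

(A) $f(p)\le\varphi(p)+C_2L$.

(B) There is $p'\ne y$ with $\kappa(p,p')\le C_2L$ and $|t(p')-t(p)|>L$, such that
$$f(p')\ge f(p)+(t(p')-t(p))_+-C_2.$$

*Proof.* Let $U$ be the component of $p$ in $\{z\ne y:|t(z)-t(p)|\le L\}$, and let $T=T_U$. By Lemma 8(ii), all vertices of $U$, and all their neighbours other than $y$, are within $\kappa$-distance $CL$ of $p$. An exit at $y$ contributes nothing, so
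$$h(p)=\mathbb E_pT+\mathbb E_p[h(X_T);\text{ exit below}]+\mathbb E_p[h(X_T);\text{ exit above}].$$
One of the three terms is at least $h(p)/3$.

If it is the first, let $z$ be a highest vertex of $U$. Lemma 7(iv) gives $f(p)\le s(z)+C\le\varphi(z)+C\le\varphi(p)+CL$. This is (A).

If it is the second, some lower exit point $p'$ has $h(p')\ge h(p)/3$. This is (B).

If it is the third, note that all upper exit points lie on one sphere, of radius $R$ say. By Lemma 7(iii), the walk exits there with probability at most $CF(|p|)/F(R)$. So one of these points satisfies $h(p')\ge c\,h(p)F(R)/F(|p|)$. This is again (B). ∎

Take $L=4C_2\sqrt n$. Starting at $x_0=x$, apply (B) to produce $x_1,x_2,\dots$ for as long as (A) fails. Each step increases $f-t/2$ by at least
$$\tfrac12|t(x_i)-t(x_{i-1})|-C_2\ge L/4.$$
By (9), $f-t/2$ never exceeds its value at $x$ by more than $Cn$. So the process stops after $k\le C\sqrt n$ steps, at a vertex $x_k$ satisfying (A).

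Put $\Sigma=\sum_{i=1}^k(t(x_i)-t(x_{i-1}))_+$. Then
$$f(x)\le f(x_k)-\Sigma+C_2k\le\varphi(x_k)-\Sigma+C\sqrt n.$$
Apply Lemma 9 to $x_0,\dots,x_k$ with $\lambda=C_2L$, and sum (8) along the resulting subsequence. This gives
$$\varphi(x_k)-\varphi(x)\le\Sigma+CLk^{1-1/W}\le\Sigma+Cn^{1-1/(2W)}.$$
Hence $f(x)\le\varphi(x)+Cn^{1-1/(2W)}$. Since $\varepsilon\le1/(2W)$, Theorem 3 follows. ∎

## 6. Proof of Theorem 4

The graph is a long path, the *rail*, which leaks current into a tree at $m$ junctions. The fraction lost at each junction depends on the conductances. The branches of the tree merge soon enough to keep spheres bounded, but late enough that the junctions hardly interact.

### The graph

Let $L\ge2$ be a large integer, and put
$$m=L^k,\qquad Q=100^L,\qquad r_i=Q^{i+2m}\ \ (i\ge-2m),\qquad R=r_m^2.$$
For $1\le i\le m$, let $\nu(i)$ be the largest power of $L$ dividing $i$. For $i<m$, let $i^+\le m$ be the least multiple of $L\nu(i)$ exceeding $i$. Then $\nu(i^+)\ge L\nu(i)$, and
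$$(i-\nu(i),\,i]\ \subset\ (i^+-L\nu(i),\,i^+]\ \subset\ (i^+-\nu(i^+),\,i^+]. \tag{10}$$

The rail is a path of length $R$ starting at $y$, with its vertices assigned levels $0,\dots,R$. For $1\le i\le m$, let $a_i$ be its vertex at level $r_i$. Set $x=a_1$. We add paths with new interior vertices, each descending one level per step.

- $P_m$ runs from $a_m$ to $y$.
- For $i=m-1,\dots,1$, the path $P_i$ runs from $a_i$ to the vertex of $P_{i^+}$ at level $r_{i-2\nu(i)}$.

By (10), $i^+-2\nu(i^+)<i-2\nu(i)<i^+$, so $P_i$ ends at an interior vertex of $P_{i^+}$. The added paths form a tree $\mathcal T$, rooted at $y$, with leaves $a_1,\dots,a_m$. The level of a vertex equals its distance from $y$. Thus $R\le D\le2R$ and
$$\log D\asymp mL=L^{k+1}. \tag{11}$$

For $i<m$, the path $P_i$ meets level $Q^{\xi+2m}$ only if $\xi\le i\le\xi+2\nu(i)$. For each of the $k$ possible values of $\nu(i)$, at most three indices $i$ qualify. So each level has at most $N=3k+2$ vertices, and degrees are at most $2N$.

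### The kernels

For $\lambda\in\{1,5\}$, give rail edges conductance $1$ and tree edges conductance $\lambda$. On each edge let $K_\lambda$ be the conductance divided by $20N$, and put the remaining probability on the diagonal. These kernels are lazy and symmetric, and satisfy (E). From now on constants may depend on $k$.

Since levels have bounded size, $|B(z,r)|\asymp r$ for all $z$ and $1\le r\le D$. This gives (VD). For $v\in B=B(z,r)$ and any function $u$, Cauchy–Schwarz along a geodesic gives
$$|u(v)-u(z)|^2\le r\sum_{\{a,b\}\in E,\ a,b\in B}|u(a)-u(b)|^2.$$
Summing over $v\in B$ gives (PI) with $\theta=2$. Condition (CS) is then automatic.

### A comparison function

For $z\in\mathcal T$, let $[z,j]$ be the number of edges common to the tree paths from $z$ and from $a_j$ to $y$. Clearly $[a_i,i]=r_i$, and $[a_i,j]\le r_j$ for $j<i$. We claim that
$$[a_i,j]\le r_i\,100^{-(j-i)}\qquad(j>i). \tag{12}$$

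The tree path from $a_i$ follows $P_i,P_{i^+},\dots,P_m$. Let $l$ be the last of these indices that is smaller than $j$. The path from $a_j$ uses only indices at least $j$, so $[a_i,j]\le r_{l-2\nu(l)}$. By (10), we have $i>l-\nu(l)$ and $j-i\le L\nu(l)$. Therefore
$$r_{l-2\nu(l)}\le r_iQ^{-\nu(l)}\le r_i100^{-(j-i)},$$
which proves (12).

For $\mu\in\{3,4\}$, define $U(z)=\sum_{j=1}^m\mu^j[z,j]$ on $\mathcal T$. Extend $U$ along the rail by linear interpolation between $y,a_1,\dots,a_m$. Each $[\cdot,j]$ is harmonic at interior vertices of $\mathcal T$. So, on levels up to $r_m$, $U$ is harmonic away from $y,a_1,\dots,a_m$.

By (12),
$$1\le\frac{U(a_i)}{\mu^ir_i}\le1+\sum_{p\ge1}(4/100)^p+\sum_{p\ge1}Q^{-p}\le1.05.$$
Since $Q\ge10^4$, the slope $\sigma_i$ of $U$ on the rail just below $a_i$ lies in $[0.9\mu^i,1.1\mu^i]$. Along the tree edge leaving $a_i$, $U$ drops by exactly $\mu^i$. Hence, for $i<m$,
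$$20N\,(K_\lambda-I)U(a_i)=\sigma_{i+1}-\sigma_i-\lambda\mu^i.$$

- For $(\lambda,\mu)=(1,3)$ this is at least $(2.7-1.1-1)\mu^i>0$, so $U$ is subharmonic off $\{y,a_m\}$.
- For $(\lambda,\mu)=(5,4)$ it is at most $(4.4-0.9-5)\mu^i<0$, so $U$ is superharmonic off $\{y,a_m\}$.

### The hitting times

Let $g_\lambda(u,v)$ be the voltage at $v$ when a unit current enters at $u$ and $y$ is grounded. This function is symmetric, and
$$H_{K_\lambda}(x,y)=20N\sum_zg_\lambda(x,z).$$

The effective resistance $g_\lambda(a_m,a_m)$ is comparable to $r_m$. The rail gives the upper bound, and shorting each level gives the lower bound. Now compare $g_\lambda(a_m,\cdot)$ with the multiple of $U$ that agrees with it at $y$ and $a_m$. The maximum principle gives
$$g_1(a_m,x)\ge c\,3^{-m}r_1,\qquad g_5(a_m,x)\le C\,4^{-m}r_1.$$

For each of the $R-r_m$ vertices $z$ beyond $a_m$, we have $g_\lambda(x,z)=g_\lambda(x,a_m)$. Apart from $y$ there are at most $Nr_m$ other vertices, and for these $0\le g_\lambda(x,z)\le g_\lambda(x,x)\le r_1$. Since $r_m/R=1/r_m\le4^{-m}$,
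$$H_{K_1}(x,y)\ge c\,3^{-m}r_1R,\qquad H_{K_5}(x,y)\le C\,4^{-m}r_1R.$$
The ratio is at least $c(4/3)^m$. By (11), $m\asymp(\log D)^{k/(k+1)}$. Taking $K=K_1$, $K'=K_5$ and $L\to\infty$ proves Theorem 4. ∎
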